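\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\uplet}[3]{#1\mathbin{\upharpoonright}#2\mathbin{:=}#3}
\newcommand{\col}[1]{(\!|#1|\!)}
\newcommand{\cps}[1]{[\![#1]\!]}
\newcommand{\wt}[1]{\lVert#1\rVert}
\newcommand{\dbot}{{\bot\!\!\!\bot}}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\val}{\mathsf v}
\newcommand{\con}{\mathsf c}

\title{Strong Termination of the CCV $\lambda\mu$-Calculus:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
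Hasegawa showed that three properties of a term of the CCV (complete call-by-value) $\lambda\mu$-calculus are equivalent: it is strongly normalizable, its continuation-passing style (CPS) translation is strongly normalizable, and it is typeable with nonempty unions and intersections. We give a short proof that uses only textbook facts about the pure lambda calculus and about domains. Its main tool is a weight in $\mathbb N\cup\{\infty\}$ that is invariant under the equality axioms, is finite on typeable terms, and bounds the length of reduction sequences.
\end{abstract}

\section*{Introduction}

The CCV $\lambda\mu$-calculus \cite{HasI} is a call-by-value calculus with control operators whose terms are taken modulo the associativity of let. In \cite{HasII}, Hasegawa established two characterizations of its strongly normalizable terms:
\begin{enumerate}
\item $M$ is strongly normalizable if and only if its CPS translation $\cps M$ is.
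\item $M$ is strongly normalizable if and only if it has a union-intersection typing in which no union or intersection is empty.
\end{enumerate}
This paper gives a simpler proof of both, for the same calculus, translation and type system.

The original proof, the only one we know of, is long in both directions. One direction rests on the inverse translation and the sharpened completeness lemmata of \cite{HasI}. It also needs a termination theorem for the $\mu$-rules, obtained from an analysis of places and visions and an induction up to $\omega^\omega$. The other direction introduces a second CPS translation into a lambda calculus with an associative garbage operator. It proves a simulation theorem by induction on $E$-depth and finishes with a computability argument for the extended calculus.

We use none of these. We prove the cycle
\[
\begin{gathered}
M\text{ is strongly normalizable}\ \Longrightarrow\ \cps M\text{ is strongly normalizable}\ \Longrightarrow\ M\text{ is typeable}\\
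\Longrightarrow\ M\text{ has finite weight}\ \Longrightarrow\ M\text{ is strongly normalizable}.
\end{gathered}
\]
The first two implications take one induction each (\S\ref{s:cps} and \S\ref{s:types}). We define the weight and prove the last implication in \S\ref{s:weight}. The third implication and the main result, Thm.~\ref{main}, are in \S\ref{s:char}.

Two observations account for the saving. First, $\cps M$ terminates as soon as its head reduct and the arguments at its head do. So only head steps have to be matched in the source calculus, and no inverse translation is needed. Second, termination of $M$ can be proved by comparing numbers instead of simulating reductions. We evaluate the continuation semantics with numbers as answers, in the manner of Gandy \cite{Gandy}, and charge for every value or continuation that might be discarded. The equality axioms then become identities, and each reduction rule becomes a short inequality. The one tool we use that the original proof does not is the standard solution of a recursive domain equation.

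\section{Preliminaries}

The definitions in \S\ref{s:calc} and \S\ref{s:disc} are those of \cite{HasII}. No result of \cite{HasI,HasII} is assumed. Everything that we take from the literature is stated in \S\ref{s:facts}.

\subsection{CCV $\lambda\mu$-calculus}\label{s:calc}

There are ordinary variables $x,y,z$ and continuation variables $k,l,m$. Terms and jumps are given by
\[
M::=x\mid\lambda x.\,M\mid MM\mid\uplet MxM\mid\mu k.\,J,
\qquad\quad
J::=[k]M\mid\uplet JxM.
\]
The expression $\uplet LxM$ means ``let $x=M$ in $L$'' and binds $x$ in $L$. We write $x\in M$ if $x$ is free in $M$, and we rename bound variables tacitly. Variables and lambda abstractions are \emph{values}. Throughout, $V$ is a value, $N$ is a non-value, and $L,M,P$ are arbitrary terms. Syntax trees are identified by the congruence generated by the \emph{equality axioms}
\[
\uplet Lx{(\uplet MyP)}=\uplet{(\uplet LxM)}yP\quad(y\notin L),
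\qquad
[k](\uplet LxM)=\uplet{([k]L)}xM.
\]
The axioms preserve the size of a tree and never identify a value with a non-value. By the second axiom, every jump is equal to one of the form $[k]M$. The reduction rules are as follows, with $z$ fresh:
\[
\begin{array}{lrcll}
({\it ad}_1)&NM&\to&\uplet{zM}zN\\
({\it ad}_2)&VN&\to&\uplet{Vz}zN\\
(\beta_\lambda)&(\lambda x.\,M)V&\to&\uplet MxV\\
(\beta_{\it let})&\uplet MxV&\to&M\{V/x\}\\
(\beta_\mu)&\uplet Lx{\mu k.\,J}&\to&\mu k.\,J\{[k]\square\mapsto[k](\uplet Lx\square)\}\\
(\beta_{\it jmp})&[l]\mu k.\,J&\to&J\{l/k\}\\
(\eta_\lambda)&\lambda x.\,Vx&\to&V&(x\notin V)\\
(\eta_{\it let})&\uplet xxM&\to&M\\
(\eta_\mu)&\mu k.\,[k]M&\to&M&(k\notin M)\\
({\it exch})&\uplet{(\mu k.\,J)}xM&\to&\mu k.\,(\uplet JxM)&(k\notin M).
\end{array}
\]
In $\beta_\mu$ we have $k\notin L$, and each $[k]P$ in $J$ is replaced, recursively, by $[k](\uplet LxP)$. A reduction step contracts one redex anywhere in any tree representing the term.

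The CPS translation is $\cps M=\lambda k.\,\col M[k]$ with $k$ fresh. Here $K$ and $Q$ range over pure lambda terms, and the colon translation is defined by
\begin{align*}
\col V[K]&=KV^* & \col{\uplet LxM}[K]&=\col M[\lambda x.\,\col L[K]]\\
\col{V_1V_2}[K]&=V_1^*V_2^*K & \col{\mu k.\,J}[K]&=(\lambda k.\,\col J)K\\
\col{VN}[K]&=\col N[\lambda y.\,V^*yK] & \col{[k]M}&=\col M[k]\\
\col{NV}[K]&=\col N[\lambda x.\,xV^*K] & \col{\uplet JxM}&=\col M[\lambda x.\,\col J]\\
\col{N_1N_2}[K]&=\col{N_1}[\lambda x.\,\col{N_2}[\lambda y.\,xyK]] & x^*=x,\quad(\lambda x.\,M)^*&=\lambda xk.\,\col M[k].
\end{align*}

\begin{lem}\label{colon}\leavevmode
\begin{enumerate}
\item The translation is invariant under the equality axioms. The two sides of ${\it ad}_1$ have the same translation, and so do the two sides of ${\it ad}_2$.
\item $\col M[K]$ is the result of placing $K$, without capture, in a one-hole context determined by $M$.
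\item Let $(-)'$ be $\{V/x\}$ and $\theta=\{V^*/x\}$; or let $(-)'$ be $\{[k]\square\mapsto[k](\uplet Lx\square)\}$ and $\theta=\{\lambda x.\,\col L[k]\,/\,k\}$, where $k\notin L$. Then $\col M[K]\theta=\col{M'}[K\theta]$ and $\col J\theta=\col{J'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Both sides of the first axiom give $\col P[\lambda y.\,\col M[\lambda x.\,\col L[K]]]$, and both sides of the second give $\col M[\lambda x.\,\col L[k]]$. The rest of (1) is read off the table. Parts (2) and (3) are structural inductions. In (3) we also prove $V_0^*\theta=(V_0')^*$ for values $V_0$. The substitutions preserve values and non-values, so the same clause applies on both sides, except at the substituted variable. The case of $x$ is trivial, and for $k$ we have $\col{[k]P}\theta=\col{P'}[\lambda x.\,\col L[k]]=\col{[k](\uplet Lx{P'})}$.
\end{proof}

\subsection{Union-intersection type discipline}\label{s:disc}

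Types have three layers:
\[
R::=\alpha\mid S\to T,\qquad S::=\textstyle\bigcap_iR_i,\qquad T::=\bigcup_iS_i.
\]
Intersections and unions are associative and commutative. \emph{All index sets are finite and nonempty.} Subtyping is generated by $\alpha\le\alpha$ and the rules
\[
\frac{S'\le S\quad T\le T'}{S\to T\le S'\to T'}\quad\ \
\frac{S\le S'}{S\cap S''\le S'}\quad\ \
\frac{[S\le S_i]_i}{S\le\bigcap_iS_i}\quad\ \
\frac{T\le T'}{T\le T''\cup T'}\quad\ \
\frac{[T_i\le T]_i}{\bigcup_iT_i\le T},
\]
where $[\cdots]_i$ is a family of premises. It is reflexive, by induction on types. In the typing rules, $\Gamma$ consists of declarations $x:S$ and $\Delta$ of declarations $k:T$.
\begin{gather*}
\frac{}{\Gamma,x:S\vdash x:S\mid\Delta}\qquad
\frac{[\Gamma,x:S_i\vdash M:T_i\mid\Delta]_i}{\Gamma\vdash\lambda x.\,M:\bigcap_i(S_i\to T_i)\mid\Delta}\qquad
\frac{\Gamma\vdash M:T\mid\Delta\quad T\le T'}{\Gamma\vdash M:T'\mid\Delta}\\[1ex]
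\frac{\Gamma\vdash M_1:\bigcup_i\bigcap_j(S_{ij}\to T)\mid\Delta\qquad[\Gamma\vdash M_2:\bigcup_jS_{ij}\mid\Delta]_i}{\Gamma\vdash M_1M_2:T\mid\Delta}\\[1ex]
\frac{[\Gamma,x:S_i\vdash L:T\mid\Delta]_i\qquad\Gamma\vdash M:\bigcup_iS_i\mid\Delta}{\Gamma\vdash\uplet LxM:T\mid\Delta}\qquad
\frac{\Gamma\vdash J:\dbot\mid\Delta,k:T}{\Gamma\vdash\mu k.\,J:T\mid\Delta}\\[1ex]
\frac{[\Gamma,x:S_i\vdash J:\dbot\mid\Delta]_i\qquad\Gamma\vdash M:\bigcup_iS_i\mid\Delta}{\Gamma\vdash\uplet JxM:\dbot\mid\Delta}\qquad
\frac{\Gamma\vdash M:T\mid\Delta,k:T}{\Gamma\vdash[k]M:\dbot\mid\Delta,k:T}
\end{gather*}
The range of $j$ may depend on $i$. A term $M$ is \emph{typeable} if some judgment $\Gamma\vdash M:T\mid\Delta$ is derivable.

\subsection{Standard facts}\label{s:facts}

The first two facts concern the pure lambda calculus. We abbreviate ``strongly normalizable'' to SN.

\begin{fact}\label{perp}\leavevmode
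\begin{enumerate}
\item If $Q_0$ and $Q\{Q_0/x\}Q_1\cdots Q_n$ are $\beta$-SN $(n\ge0)$, then $(\lambda x.\,Q)Q_0Q_1\cdots Q_n$ is $\beta$-SN \cite{RSSX}.
\item A lambda term is $\beta$-SN if and only if it is $\beta\eta$-SN \cite[Ch.~1]{SU}.
\end{enumerate}
\end{fact}

By (2), it does not matter whether $\eta$ is allowed in the target of the translation. We work with $\beta$ alone.

\emph{Strict types} are given by $t::=a\mid A\to t$, where $a$ is an atom. The letters $t,r$ range over strict types and $A,B$ over nonempty finite sets of strict types. A context $\Pi$ assigns such sets to finitely many variables. We write $\Pi\vdash_sQ:A$ if $\Pi\vdash_sQ:t$ for all $t\in A$. The rules are
\[
\frac{t\in\Pi(x)}{\Pi\vdash_sx:t}\qquad
\frac{\Pi,x:A\vdash_sQ:t}{\Pi\vdash_s\lambda x.\,Q:A\to t}\qquad
\frac{\Pi\vdash_sQ_1:A\to t\qquad\Pi\vdash_sQ_2:A}{\Pi\vdash_sQ_1Q_2:t}.
\]
They are syntax-directed, so we can invert them. In this system and in that of \S\ref{s:disc}, declarations of variables not free in the subject can be added or removed, and we do so silently.

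\begin{fact}[\cite{vB92,vB11}]\label{strict}\leavevmode
\begin{enumerate}
\item If $Q$ is $\beta$-SN, then $\Pi\vdash_sQ:t$ for some $\Pi$ and $t$.
\item Suppose $Q\to Q'$ contracts a non-erasing redex, that is, a redex $(\lambda x.\,Q_1)Q_2$ with $x\in Q_1$. Then $\Pi\vdash_sQ':t$ implies $\Pi\vdash_sQ:t$.
\end{enumerate}
\end{fact}

The last fact is an instance of Scott's inverse limit construction. By a cpo we mean a directed-complete partial order with a least element. We write $[X\to Y]$ for the cpo of continuous maps, ordered pointwise. Let $\Nb$ be the cpo $0<1<2<\cdots<\infty$. Addition on $\Nb$ is continuous.

\begin{fact}[\cite{SP,AJ}]\label{domain}
There is a cpo $D$ with an order isomorphism $D\cong[\,D\times[D\to\Nb]\to\Nb\,]$.
\end{fact}

\section{Strong Normalization}

We prove the four implications of the Introduction and collect them in Thm.~\ref{main}.

\subsection{Termination of the CPS translation}\label{s:cps}

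\begin{prop}\label{tocps}
If $M$ is SN, then $\cps M$ is SN.
\end{prop}

\begin{proof}
We show that $\col M[k]$ is SN for $k\notin M$. A term has finitely many one-step reducts, so the reduction sequences from $M$ have a maximal length. We use lexicographic induction on this length and the size of $M$. Thus the induction hypothesis applies to the proper reducts of $M$ and to the proper subterms of any tree representing $M$.

Using the first equality axiom from left to right, write $M=E[H]$, where $H$ is not a let-expression and $E$ is either $\square$ or $\uplet Lx\square$. Put $K=k$ in the first case and $K=\lambda x.\,\col L[k]$ in the second. Then
\[
\col{E[P]}[k]=\col P[K]\qquad\text{for every term }P.
\]
The induction hypothesis for $L$ shows that $K$ is SN. The hypothesis for the bodies of abstractions shows that $V^*$ is SN for every value $V$ in $M$. We distinguish cases on $H$, and use Lem.~\ref{colon} to compute translations.

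(i) $H$ is an application with a non-value on at least one side. An ${\it ad}$-step gives a reduct of $M$ with the same translation, and the induction hypothesis applies.

(ii) $H=yV$, or $H=V$ and $E=\square$. Then $\col M[k]$ is $yV^*K$ or $kV^*$. A variable applied to SN terms is SN.

(iii) $H=V$ and $E=\uplet Lx\square$. Then $\col M[k]=(\lambda x.\,\col L[k])V^*$ contracts to $\col{L\{V/x\}}[k]$. This is SN because $M\to L\{V/x\}$. Apply Fact~\ref{perp}(1).

(iv) $H=(\lambda y.\,P)V$. Then
\[
\col M[k]=(\lambda yl.\,\col P[l])V^*K\ \to\ (\lambda l.\,\col{P\{V/y\}}[l])K\ \to\ \col{E[P\{V/y\}]}[k].
\]
The last term is SN because $M$ reduces to $E[P\{V/y\}]$ by $\beta_\lambda$ and $\beta_{\it let}$. Apply Fact~\ref{perp}(1) twice.

(v) $H=\mu l.\,J$. Then $\col M[k]=(\lambda l.\,\col J)K$, so it suffices to show that $\col J\{K/l\}$ is SN. If $E=\square$, write $J=[m]P$. The term $\col J\{K/l\}=\col P[m]\{k/l\}$ arises from the SN term $\col P[k]$ by substituting variables for variables, which preserves SN. If $E=\uplet Lx\square$, let $M\to M'$ be the $\beta_\mu$-step that captures $E$. Then $\col{M'}[k]$ is SN, and
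\[
\col{M'}[k]=\bigl(\lambda l.\,\col J\{\lambda x.\,\col L[l]\,/\,l\}\bigr)k\ \to\ \col J\{K/l\}.\qedhere
\]
\end{proof}

\subsection{Typeability}\label{s:types}

We now read a typing of $M$ off an arbitrary strict typing of its translation. As in \cite{HasI}, the several types of a continuation become the members of a union. We simply forget the answer types, so no sorted target calculus is required.

\begin{defi}
Fix an atomic type $\alpha$. For a strict type $t$, define a type $t^\val$ of layer $R$ and a type $t^\con$ of layer $S$ by
\[
(A\to B\to r)^\val=A^\val\to B^\con,\qquad(A\to r)^\con=A^\val,
\qquad\text{where}\quad A^\val=\bigcap_{t\in A}t^\val,\quad B^\con=\bigcup_{t\in B}t^\con.
\]
When $t$ does not have the displayed shape, the result is $\alpha$. Given $\Pi$, let $\Gamma$ declare its ordinary variables by $x:\Pi(x)^\val$, and let $\Delta$ declare its continuation variables by $k:\Pi(k)^\con$. We write $\Pi\Vdash M:T$ for $\Gamma\vdash M:T\mid\Delta$, and likewise for jumps.
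\end{defi}

Note that $A'\subseteq A$ implies $A^\val\le A'^\val$, and $B'\subseteq B$ implies $B'^\con\le B^\con$.

\begin{lem}\label{readback}\leavevmode
\begin{enumerate}
\item If $\Pi\vdash_sV^*:A$, then $\Pi\Vdash V:A^\val$.
\item If $\Pi\vdash_s\col M[K]:r$, then $\Pi\vdash_sK:B$ and $\Pi\Vdash M:B^\con$ for some $B$.
\item If $\Pi\vdash_s\col J:r$, then $\Pi\Vdash J:\dbot$.
\end{enumerate}
\end{lem}

\begin{proof}
We use simultaneous induction on the syntax tree, proving (1) before (2) for a value. By inverting the typing of $K$, we obtain two special cases of (2):
\begin{itemize}
\item[(a)] If $\Pi\vdash_s\col M[k]:r$, then $\Pi\Vdash M:\Pi(k)^\con$.
\item[(b)] If $\Pi\vdash_s\col M[\lambda x.\,Q]:r$, then there is a nonempty finite family $(A_i)_i$ such that $\Pi\Vdash M:\bigcup_iA_i^\val$ and $Q$ is typeable in each context $\Pi,x:A_i$.
\end{itemize}

(1) For a variable $x$ we have $A\subseteq\Pi(x)$, and subsumption applies. For $\lambda x.\,M$, every $t\in A$ has the form $A_t\to B_t\to r_t$ with $\Pi,x:A_t,k:B_t\vdash_s\col M[k]:r_t$. By (a), $\Pi,x:A_t\Vdash M:B_t^\con$. The abstraction rule gives the type $\bigcap_t(A_t^\val\to B_t^\con)=A^\val$.

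(3) For $[k]M$ use (a). For $\uplet JxM$ use (b), the induction hypothesis for $J$, and the let rule.

(2) If $M=V$, then $K$ has a type $A\to r$ with $\Pi\vdash_sV^*:A$. Take $B=\{A\to r\}$ and use (1). If $M=\mu k.\,J$, then $\Pi\vdash_sK:B$ and $\Pi,k:B\vdash_s\col J:r$ for some $B$, and we use (3).

Let $M=\uplet LxP$. By (b), $\Pi\Vdash P:\bigcup_iA_i^\val$, and $\col L[K]$ is typeable in each $\Pi,x:A_i$. The hypothesis for $L$ gives sets $B_i$ with $\Pi\vdash_sK:B_i$ and $\Pi,x:A_i\Vdash L:B_i^\con$. Take $B=\bigcup_iB_i$, and apply subsumption and the let rule.

Let $M=M_1M_2$. The term $\col{M_1}[\lambda x.\,\col{M_2}[\lambda y.\,xyK]]$ reduces to $\col M[K]$ by one step for each $M_i$ that is a value. These steps are non-erasing by Lem.~\ref{colon}(2), so the term is typeable in $\Pi$ by Fact~\ref{strict}(2). Applying (b) to $M_1$ and then to $M_2$, we obtain
\[
\Pi\Vdash M_1:\textstyle\bigcup_iA_i^\val,\qquad
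\Pi\Vdash M_2:\bigcup_jA_{ij}^\val,\qquad
\Pi,x:A_i,y:A_{ij}\vdash_sxyK:r_{ij}
\]
for all $i,j$. By the last judgment, $A_i$ contains a type $A'_{ij}\to B_{ij}\to r_{ij}$ with $A'_{ij}\subseteq A_{ij}$ and $\Pi\vdash_sK:B_{ij}$. Take $B=\bigcup_{i,j}B_{ij}$. Then $A_i^\val\le A_{ij}^\val\to B^\con$ for all $i,j$. Hence $\Pi\Vdash M_1:\bigcup_i\bigcap_j(A_{ij}^\val\to B^\con)$, and the application rule gives $\Pi\Vdash M:B^\con$.
\end{proof}

\begin{prop}\label{totype}
If $\cps M$ is SN, then $M$ is typeable.
\end{prop}

\begin{proof}
The body $\col M[k]$ is SN. Apply Fact~\ref{strict}(1) and Lem.~\ref{readback}(2).
\end{proof}

\subsection{Termination of terms of finite weight}\label{s:weight}

Gandy \cite{Gandy} proved strong normalization by interpreting simply typed terms as monotone functionals over the natural numbers; see also \cite{dV,PS}. We apply this idea to untyped terms, at the cost of allowing the value $\infty$.

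Let $D$ be as in Fact~\ref{domain}, and put $C=[D\to\Nb]$. We identify $D$ with $[D\times C\to\Nb]$. Elements $d,e\in D$ will interpret values, and elements $c,f\in C$ continuations. The least element of either cpo is the constant function $0$. We set
\[
|d|=d(0,0),\qquad|c|=c(0).
\]
Numbers are added to functions pointwise. For numbers and for $\Nb$-valued functions, we write $u\succ v$ if $u\ge v+1$. Note that $\infty\succ\infty$. An \emph{environment} $\rho$ maps ordinary variables to $D$ and continuation variables to $C$.

\begin{defi}\label{weight}
By recursion on syntax trees, we define elements $V^\rho\in D$ and \emph{weights} $\wt M_\rho\in[C\to\Nb]$ and $\wt J_\rho\in\Nb$:
\begin{align*}
x^\rho&=\rho(x)\\
(\lambda x.\,M)^\rho(d,c)&=\wt M_{\rho[x\mapsto d]}(c)\\[1ex]
\wt V_\rho(c)&=2c(V^\rho)+|V^\rho|+1\\
\wt{M_1M_2}_\rho(c)&=M_1\star_\rho\bigl(d\mapsto M_2\star_\rho(e\mapsto\ap(d,e,c))\bigr)\\
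\wt{\uplet LxM}_\rho(c)&=\wt M_\rho\bigl(d\mapsto\wt L_{\rho[x\mapsto d]}(c)\bigr)\\
\wt{\mu k.\,J}_\rho(c)&=\wt J_{\rho[k\mapsto c]}+2|c|+1\\[1ex]
\wt{[k]M}_\rho&=\wt M_\rho(\rho(k))\\
\wt{\uplet JxM}_\rho&=\wt M_\rho\bigl(d\mapsto\wt J_{\rho[x\mapsto d]}\bigr).
\end{align*}
Here we use the abbreviations
\[
\ap(d,e,c)=2d(e,c)+|e|+2|c|+2,\qquad
V\star_\rho f=f(V^\rho),\qquad
N\star_\rho f=\wt N_\rho(f)+1.
\]
\end{defi}

The clauses use only evaluation, abstraction and addition. Hence all the functions involved are continuous, and in particular monotone, in all their arguments including $\rho$. A weight depends on $\rho$ only at free variables. We omit the subscript $\rho$ where it is unchanged.

\begin{rema}
If the coefficients are set to $1$ and the added summands are erased, what remains is the usual continuation semantics. The summands $|V^\rho|$, $|e|$ and $|c|$ pay for arguments that may be discarded. They play the part of the garbage in the translations of Ikeda and Nakazawa \cite{IN} and of Hasegawa \cite{HasII}. For example, let $\delta=\lambda x.\,xx$. The number $w=\wt{\delta\delta}(c)$ satisfies $w\ge2w+2$, so it is infinite. The term $\uplet{\delta\delta}y{\mu k.\,[l]z}$ also has infinite weight, because of the charge in the clause for $\mu$, although $\beta_\mu$ can erase $\delta\delta$. The let clauses add nothing, and this is why the equality axioms hold exactly.
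\end{rema}

\begin{lem}\label{subst}
Weights and the elements $V^\rho$ are invariant under the equality axioms. Moreover:
\begin{enumerate}
\item $\wt{M\{V/x\}}_\rho=\wt M_{\rho[x\mapsto V^\rho]}$ and $\wt{J\{l/k\}}_\rho=\wt J_{\rho[k\mapsto\rho(l)]}$.
\item If $k\notin L$ and $f(d)=\wt L_{\rho[x\mapsto d]}(\rho(k))$, then $\wt{J\{[k]\square\mapsto[k](\uplet Lx\square)\}}_\rho=\wt J_{\rho[k\mapsto f]}$.
\end{enumerate}
\end{lem}

\begin{proof}
At $c$, both sides of the first axiom have weight $\wt P\bigl(e\mapsto\wt M_{\rho[y\mapsto e]}(d\mapsto\wt L_{\rho[x\mapsto d]}(c))\bigr)$, since $y\notin L$. Both sides of the second have weight $\wt M\bigl(d\mapsto\wt L_{\rho[x\mapsto d]}(\rho(k))\bigr)$. The definition is compositional, so invariance follows.

The substitution equations are proved by simultaneous induction on values, terms and jumps, as in Lem.~\ref{colon}. The only case of interest is $[k]P$ in (2). With $P'$ the result of substituting in $P$, we have
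$\wt{[k](\uplet Lx{P'})}_\rho=\wt{P'}_\rho(f)=\wt P_{\rho[k\mapsto f]}(f)=\wt{[k]P}_{\rho[k\mapsto f]}$.
\end{proof}

The next lemma says that the weight of a term always takes account of the continuation, even if the term never calls it.

\begin{lem}\label{growth}
Let $n\in\Nb$ and $c\ge c'+n$. Then:
\begin{enumerate}
\item $\wt M(c)\ge\wt M(c')+2n$, and hence $M\star c\ge M\star c'+n$.
\item $\wt M(c)\succ|c|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on $M$. The inequality for $\star$ is trivial for a value, and follows from the first inequality for a non-value. For a value, the summand $2c(V^\rho)$ supplies $2n$. For $\mu k.\,J$, the summand $2|c|$ supplies it, and $\wt J$ is monotone in the environment. For $\uplet LxP$, apply the induction hypothesis to $L$ and then to $P$. For $M_1M_2$, we have $\ap(d,e,c)\ge\ap(d,e,c')+2n$, and we apply the inequality for $\star$ to $M_2$ and then to $M_1$.

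(2) An immediate induction shows that every term has weight at least $1$. Since $c\ge0+|c|$, part (1) gives $\wt M(c)\ge\wt M(0)+2|c|\ge|c|+1$.
\end{proof}

\begin{prop}\label{decrease}
Let $X\to X'$ be a reduction step between terms or between jumps. Then $\wt X_\rho\succ\wt{X'}_\rho$ for every $\rho$. If $X$ is a value, then so is $X'$, and $X^\rho\succ X'^\rho$.
\end{prop}

\begin{proof}
For values, the second assertion implies the first, because of the summand $|V^\rho|$. By Lem.~\ref{subst} we may work with trees. We use induction on the context surrounding the redex. First suppose that $X$ is the redex itself, and fix $c$.

$({\it ad}_1)$, $({\it ad}_2)$. We have $\wt{zM}_{\rho[z\mapsto d]}(c)=M\star(e\mapsto\ap(d,e,c))$ and $\wt{Vz}_{\rho[z\mapsto e]}(c)=\ap(V^\rho,e,c)$. So in both cases $\wt X(c)=\wt{X'}(c)+1$, by the definition of $N\star f$.

$(\beta_\lambda)$, $(\beta_{\it let})$. Let $w=\wt M_{\rho[x\mapsto V^\rho]}(c)$. The weights of $(\lambda x.\,M)V$, of $\uplet MxV$ and of $M\{V/x\}$ are, respectively,
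\[
2w+|V^\rho|+2|c|+2\ \ \succ\ \ 2w+|V^\rho|+1\ \ \succ\ \ w.
\]

$(\beta_\mu)$. Let $f(d)=\wt L_{\rho[x\mapsto d]}(c)$. By the definition and Lem.~\ref{subst}(2),
\[
\wt X(c)=\wt J_{\rho[k\mapsto f]}+2|f|+1,\qquad\wt{X'}(c)=\wt J_{\rho[k\mapsto f]}+2|c|+1.
\]
Lem.~\ref{growth}(2) gives $|f|=\wt L_{\rho[x\mapsto0]}(c)\succ|c|$.

$(\beta_{\it jmp})$, $(\eta_\mu)$. We have $\wt{[l]\mu k.\,J}=\wt{J\{l/k\}}+2|\rho(l)|+1$ and $\wt{\mu k.\,[k]M}(c)=\wt M(c)+2|c|+1$.

$(\eta_\lambda)$. We have $(\lambda x.\,Vx)^\rho(e,c)=\ap(V^\rho,e,c)\succ V^\rho(e,c)$.

$(\eta_{\it let})$. By Lem.~\ref{growth}(1), $\wt{\uplet xxM}(c)=\wt M(d\mapsto2c(d)+|d|+1)\succ\wt M(c)$.

$({\it exch})$. Let $f(d)=\wt J_{\rho[x\mapsto d,\,k\mapsto c]}$ and $n=2|c|+1$. By Lem.~\ref{growth}(1) and $k\notin M$,
\[
\wt X(c)=\wt M(f+n)\ \ge\ \wt M(f)+2n\ \succ\ \wt M(f)+n=\wt{X'}(c).
\]

Now suppose that the step takes place in an immediate component of $X$. If that component is the body of $\lambda$, of $\mu$ or of $[k]$, or the bound term of a let, the claim follows directly from the induction hypothesis. If it is the body of a let, the hypothesis gives $f\succ f'$ for the two continuations passed to the bound term, and we apply Lem.~\ref{growth}(1).

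It remains to treat a step $P\to P'$ on one side of an application $M_1M_2$. Say that $f\in C$ \emph{preserves $\succ$} if $d\succ d'$ implies $f(d)\succ f(d')$. For such $f$,
\begin{equation}\label{star}
P\star f\ \succ\ P'\star f.
\end{equation}
Indeed, if $P$ is a value, this follows from $P^\rho\succ P'^\rho$. Otherwise $P\star f=\wt P(f)+1\succ\wt{P'}(f)+1\ge P'\star f$.

Now $\ap(d,e,c)$ preserves $\succ$ in $d$ through the summand $2d(e,c)$, and in $e$ through the summand $|e|$. Also, $f\succ f'$ implies $M_i\star f\succ M_i\star f'$, by Lem.~\ref{growth}(1). If $P=M_1$, it follows that $d\mapsto M_2\star(e\mapsto\ap(d,e,c))$ preserves $\succ$, and \eqref{star} is the claim. If $P=M_2$, apply \eqref{star} to $e\mapsto\ap(d,e,c)$ for each $d$, and then apply $M_1\star(-)$.
\end{proof}

\subsection{Characterization of strong normalizability}\label{s:char}

Types are needed only to show that the weight is finite. We interpret them by orthogonality between values and continuations, as in classical realizability \cite{Kri}, with finiteness as the test.

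\begin{defi}
For each type $T$, define $D_T\subseteq D$ and $C_T\subseteq C$ by
\begin{gather*}
D_\alpha=\{d:|d|<\infty\},\qquad
D_{S\to T}=\{d:d(e,c)<\infty\text{ for all }e\in D_S,\ c\in C_T\},\\
D_{\bigcap_iR_i}=\textstyle\bigcap_iD_{R_i},\qquad
D_{\bigcup_iS_i}=\bigcup_iD_{S_i},\qquad
C_T=\{c:c(d)<\infty\text{ for all }d\in D_T\}.
\end{gather*}
\end{defi}

\begin{lem}\label{zero}\leavevmode
\begin{enumerate}
\item $0\in D_T$ and $0\in C_T$.
\item If $d\in D_T$, then $|d|<\infty$. If $c\in C_T$, then $|c|<\infty$.
\item If $T\le T'$, then $D_T\subseteq D_{T'}$, and hence $C_{T'}\subseteq C_T$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $0$ is finite everywhere, so it lies in every $C_T$ and every $D_R$. Unions are nonempty, so it lies in every $D_T$. This proves (1). By (1), $c(0)$ is finite for $c\in C_T$, and $d(0,0)$ is finite for $d\in D_R$. Intersections are nonempty, so (2) follows. Part (3) is an induction on the derivation of $T\le T'$.
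\end{proof}

\begin{prop}\label{finite}
Suppose $\rho(x)\in D_S$ for each $x:S$ in $\Gamma$, and $\rho(k)\in C_T$ for each $k:T$ in $\Delta$. If $\Gamma\vdash M:T\mid\Delta$, then $\wt M_\rho(c)<\infty$ for all $c\in C_T$. If $\Gamma\vdash J:\dbot\mid\Delta$, then $\wt J_\rho<\infty$.
\end{prop}

\begin{proof}
We use induction on the derivation. Let $c\in C_T$; then $|c|$ is finite by Lem.~\ref{zero}(2).

For a value $V$ it suffices to show $V^\rho\in D_T$, for then $c(V^\rho)$ and $|V^\rho|$ are finite. In the variable rule this is the assumption on $\rho$. In the abstraction rule, the hypothesis for the $i$-th premise says precisely that $V^\rho\in D_{S_i\to T_i}$.

In the let rule for terms, the hypotheses for $L$ say that $d\mapsto\wt L_{\rho[x\mapsto d]}(c)$ is finite on every $D_{S_i}$. So this function lies in $C_{\bigcup_iS_i}$, and the hypothesis for the bound term applies. The let rule for jumps is the same. The rules for $\mu k.\,J$ and $[k]M$ follow directly from the hypothesis, and subsumption follows from Lem.~\ref{zero}(3).

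Consider the application rule, and note that $P\star f\le\wt P(f)+1$ for all $P$ and $f$. Fix $i$ and $d\in D_{\bigcap_j(S_{ij}\to T)}$. For every $e\in D_{\bigcup_jS_{ij}}$, both $d(e,c)$ and $|e|$ are finite, and hence so is $\ap(d,e,c)$. By the $i$-th hypothesis for $M_2$, the number $f(d)=M_2\star(e\mapsto\ap(d,e,c))$ is finite. Since $i$ and $d$ were arbitrary, $f\in C_{\bigcup_i\bigcap_j(S_{ij}\to T)}$. By the hypothesis for $M_1$, the weight $\wt{M_1M_2}(c)=M_1\star f$ is finite.
\end{proof}

Let $w(M)=\wt M_{\rho_0}(0)$, where $\rho_0$ maps every variable to $0$.

\begin{thm}\label{main}
For every term $M$ of the CCV $\lambda\mu$-calculus, the following are equivalent:
\begin{enumerate}
\item $M$ is strongly normalizable.
\item $\cps M$ is strongly normalizable.
\item $M$ is typeable, with no empty union or intersection in the derivation.
\item $w(M)<\infty$.
\end{enumerate}
When they hold, every reduction sequence from $M$ has at most $w(M)$ steps.
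\end{thm}

\begin{proof}
Prop.~\ref{tocps} gives (1)$\Rightarrow$(2), and Prop.~\ref{totype} gives (2)$\Rightarrow$(3). By Lem.~\ref{zero}(1), the environment $\rho_0$ and the continuation $0$ satisfy the assumptions of Prop.~\ref{finite} for any judgment. This gives (3)$\Rightarrow$(4). By Prop.~\ref{decrease}, $M\to M'$ implies $w(M)\ge w(M')+1$. This gives (4)$\Rightarrow$(1) and the bound.
\end{proof}

\begin{rema}
The proof of Prop.~\ref{tocps} performs only ${\it ad}_1$, ${\it ad}_2$, $\beta_\lambda$, $\beta_{\it let}$ and $\beta_\mu$. So a term that is strongly normalizable for these five rules is strongly normalizable for all ten. The corresponding statement with only the three $\eta$-rules omitted is in \cite[\S2.2]{HasII}.
\end{rema}

\section{Conclusion}

We have reproved both characterizations of \cite{HasII} in full, and obtained a third one that bounds the length of reductions. The weight decreases along {\it exch}. Our argument therefore does not answer Hasegawa's question of whether the theorem survives when that rule is made an equality axiom.

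The methods we combine have precedents. The induction in \S\ref{s:cps} follows the usual head-reduction analysis of strongly normalizable lambda terms \cite{RSSX}. A variant of Gandy's method that, like ours, works with least elements appears in Barrett, Heijltjes and McCusker \cite{BHM}, for a simply typed calculus. Berger \cite{Ber} and Coquand and Spiwack \cite{CS} prove strong normalization with domain models in which a term with a defined denotation terminates, and use types to show definedness. Our proof divides the work in the same way, but the denotation is itself the bound. Numerical measures have also been extracted from intersection type derivations. See \cite{BGL} for non-idempotent types, \cite{KV} for their extension to the call-by-name $\lambda\mu$-calculus, and \cite{BRS} for idempotent types. The weight used here depends on the term alone, so no subject reduction theorem is needed.

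\end{document}
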